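\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[The]{Definition}
\newtheorem{Exam}[The]{Example}
\newtheorem{Not}[The]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[The]{Remark}

\def\A{\mathbf A}
\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\L{\mathbf L}
\def\J{\mathcal J}
\def\D{\mathcal D}
\def\s{\sigma}
\def\t{\tau}
\def\f{\phi}
\def\ep{\varepsilon}
\def\ord{\operatorname{ord}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\rel}[1]{\overset{\circ}{#1}}

\title[The motivic Poincar\'e series of a toric singularity]{A short proof of the rational form of the motivic Poincar\'e series of a toric singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

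\begin{document}

\maketitle

{\em Abstract}. Cobo Pablos and Gonz\'alez P\'erez showed that the Newton polyhedra of the {\em logarithmic jacobian ideals} of an affine toric variety and of its orbit closures determine its local {\em geometric motivic Poincar\'e series}, and provide a denominator for it. We give a short elementary proof, in which the series is summed over the fan of a single convex function. The proof yields a smaller denominator. We also show that equal factors of the denominator can be merged for curves and surfaces, but not for threefolds.

\section*{Introduction}

Let $(S,0)$ be a germ of complex algebraic variety and let $H(S)_0$ be the space of arcs on $S$ with origin $0$. Truncating these arcs modulo $t^{s+1}$ gives a constructible set $j_s(H(S)_0)$. The {\em local geometric motivic Poincar\'e series} records the classes of these sets in the Grothendieck ring of varieties:
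\[
P^{(S,0)}_{\rm geom}(T)=\sum_{s\ge 0}[j_s(H(S)_0)]\,T^s\in K_0({\rm Var}_\C)[[T]].
\]
By a theorem of Denef and Loeser \cite{DL}, it becomes rational once the class $\L$ of the affine line is inverted. Their argument does not identify the poles.

For normal toric surfaces the series was computed by Lejeune-Jalabert and Reguera \cite{LR}, and Nicaise \cite{Nic} compared it with other motivic series. Cobo Pablos and Gonz\'alez P\'erez \cite{CG} treated an affine toric variety $Z^\Lambda={\rm Spec}\,\C[\Lambda]$ of any dimension $d$, normal or not. They split the series into auxiliary series, one for each orbit closure. Their main theorem \cite[Theorem 4.9]{CG} describes the auxiliary series $P(\Lambda)$, with an explicit denominator, in terms of the Newton polyhedra of the logarithmic jacobian ideals $\J_1,\dots,\J_d$. Their papers on quasi-ordinary singularities \cite{CGqo} and on the arithmetic series \cite{CGar} rely on the same combinatorial results, and we know of no other proof.

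In this paper we give a simpler proof of that theorem. We keep the starting point of \cite{LR,CG}: the arcs are sorted into the orbits described by Ishii \cite{Ish}, and one adds up the classes of the distinct truncated orbits. The simplifications are the following.

\begin{itemize}
\item[(a)] We work with one fan, that of the convex function
\[
w(\nu,s)=\max_{0\le k\le d}\big(ks-\ord_{\J_k}(\nu)\big).
\]
It replaces the $d$ successive refinements of dual fans used in \cite{CG}, the regions lying over their cones, and the separate treatment of the lower boundaries of these regions. The denominator is read off from its edges (Proposition \ref{edges}). This is the main new step.

\item[(b)] In exponential coordinates a truncated orbit is the product of a torus and a linear space of dimension $w(\nu,s)$ (Proposition \ref{class}). This standard change of coordinates replaces the study of the universal family of arcs in \cite[Sections 6 and 7]{CG} and the exchange lemma \cite[Lemma 5.7]{CG}.

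\item[(c)] As in \cite{CG}, one has to sum over a projection of the lattice points of an open cone. We choose a lexicographically least preimage of each point (Lemma \ref{dickson}). This known argument, used for sumsets in \cite{Kho,NR}, replaces the geometry of the fibres of the projection in \cite[Section 12]{CG}.
\end{itemize}

No result of \cite{CG} is assumed. Beyond basic facts on cones and toric varieties, the proof uses only Dickson's lemma. It works over any algebraically closed field of characteristic zero.

Two points about the statement need attention. First, the denominator in \cite{CG} has factors of $d$ types, one for each ideal $\J_k$. We show that those of type $k<d$ can be omitted. Second, the factors are indexed there by a collection $B(\Lambda)$ which is called a set. It has to be taken with repetitions, one factor for each ray, which is how the factors arise in \cite[Proposition 9.5]{CG}. If equal factors are merged, the statement remains true for $d\le2$ but is false for the threefold $x_3x_4=x_1^3x_2^3$.

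Sections \ref{toric} and \ref{arcs} contain the preliminaries, and Section \ref{main} the statements. The function $w$ is studied in Section \ref{convex} and the truncated orbits in Section \ref{orbit}. The series is summed in Sections \ref{series} and \ref{proofs}, with the help of a lemma proved independently in Section \ref{app}. Section \ref{example}, on repeated factors, is a complement which is not needed for the proof.

\section{Toric varieties and dual fans}\label{toric}

We fix notation and refer to \cite{CLS} for background. Cones are rational and polyhedral. We write $\rel\t$ for the relative interior of a cone $\t$, $\R\t$ for its linear span, and $\theta\le\t$ when $\theta$ is a face of $\t$. The set of rays of a fan $\Sigma$ is $\Sigma^{(1)}$.

\begin{Not}
Let $M$ be a lattice of rank $d\ge1$ with dual lattice $N$. Let $\Lambda\subset M$ be a finitely generated semigroup containing $0$, which generates the group $M$ and spans a strictly convex cone $\s^\vee$. Let $E$ be its minimal set of generators. The dual cone is
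\[
\s=\{\nu\in N_\R\mid \pr\nu e\ge0\text{ for all }e\in E\},
\]
and $\rel\s$ is defined by the corresponding strict inequalities. The primitive vector of $N$ on a ray $\rho$ is denoted by $\nu_\rho$.
\end{Not}

The monomials $X^e$, $e\in E$, embed $Z^\Lambda={\rm Spec}\,\C[\Lambda]$ in $\A^E$. The orbit closures of the torus action are the varieties $Z^{\Lambda\cap\theta^\perp}$ for $\theta\le\s$. They are cut out by the equations $X^e=0$ for $e\notin\theta^\perp$. We denote by $M(\theta,\Lambda)$ the lattice generated by $\Lambda\cap\theta^\perp$.

Let $C$ be a strictly convex cone of full dimension, and let $f:C\to\R$ be the maximum, or the minimum, of a finite family of integral linear forms. A form of the family is {\em active} at $x$ if its value at $x$ is $f(x)$. The maximal domains of linearity of $f$ and their faces make up the {\em fan of $f$}, which is the dual fan of the polyhedron corresponding to $f$. We use its usual description:
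\begin{itemize}
\item[(F1)] Two points of $C$ lie in the relative interior of the same cone of the fan if and only if they lie in the relative interior of the same face of $C$ and have the same active forms.
\item[(F2)] Let $\t$ be a cone of the fan and $x\in\rel\t$. A vector $y$ lies in $\R\t$ if and only if $x\pm\ep y\in C$ for small $\ep>0$ and all the forms active at $x$ take the same value at $y$.
\end{itemize}
Property (F2) follows from (F1), since a form which is not active at $x$ is not active near $x$. By continuity, a form active on $\rel\t$ agrees with $f$ on $\t$.

\section{Arcs through the origin and their jets}\label{arcs}

An arc on $Z^\Lambda$ with origin $0$ is a homomorphism of monoids $h:(\Lambda,+)\to(\C[[t]],\cdot)$ such that $h(e)\in t\C[[t]]$ for $e\in E$. Its $s$-jet is the point
\[
j_s(h)=\big(h(e)\bmod t^{s+1}\big)_{e\in E}
\]
of the affine space $(\C[t]/t^{s+1})^E$. Let $H_\Lambda$ be the set of these arcs, and $H^*_\Lambda$ the subset where all the $h(e)$ are non-zero. Any other arc of $H_\Lambda$ lies in a proper orbit closure, that is, in some $H_{\Lambda\cap\theta^\perp}$ with $\theta\neq0$.

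An arc $h\in H^*_\Lambda$ extends to a group homomorphism $M\to\C((t))^*$. We have $\C((t))^*=t^\Z\times\C^*\times\exp(t\C[[t]])$. Hence the arcs of $H_\Lambda^*$ are exactly the maps
\begin{equation}\label{exp}
h(m)=t^{\pr\nu m}\,c(m)\,\exp\Big(\sum_{j\ge1}\pr{u_j}m\,t^j\Big),
\end{equation}
where $\nu\in\rel\s\cap N$, $c\in{\rm Hom}(M,\C^*)$ and $u_1,u_2,\ldots\in N\otimes\C$ are arbitrary. We denote by $H^*_\nu$ the set of arcs with a given $\nu$. These sets are the orbits of the arc space of the torus considered in \cite{Ish}.

Following \cite{CG}, we put
\[
W_s(\Lambda)=j_s(H^*_\Lambda)\setminus\bigcup_{0\ne\theta\le\s}j_s(H_{\Lambda\cap\theta^\perp}).
\]
Replacing $H^*_\Lambda$ by $H_\Lambda$ does not change this set. For a jet $\xi=(\xi_e)_{e\in E}$, let $\theta_\xi$ be the face of $\s$ defined by the equations $\pr\nu e=0$ for all $e$ with $\xi_e\ne0$.

\begin{Lem}\label{faces}
For $\theta\le\s$ we have $W_s(\Lambda\cap\theta^\perp)=\{\xi\in j_s(H_\Lambda)\mid\theta_\xi=\theta\}$.
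\end{Lem}

\begin{proof}
It is enough to show that a jet $\xi=j_s(h)$, with $h\in H_\Lambda$, lies in $j_s(H_{\Lambda\cap\theta^\perp})$ if and only if $\theta\le\theta_\xi$. This condition says that $\xi_e=0$ for $e\notin\theta^\perp$, so it is necessary. If it holds, set $h'(m)=h(m)$ for $m\in\Lambda\cap\theta^\perp$ and $h'(m)=0$ for the other $m\in\Lambda$. A sum of elements of $\Lambda$ lies in $\theta^\perp$ exactly when each term does. Therefore $h'$ is an arc in $H_{\Lambda\cap\theta^\perp}$, and $j_s(h')=\xi$.
\end{proof}

\section{Statement of the results}\label{main}

We shall see in Section \ref{series} that $W_s(\Lambda)$ is constructible. The auxiliary series of \cite{CG} is
\[
P(\Lambda)=\sum_{s\ge0}[W_s(\Lambda)]\,T^s .
\]
The subring $\Z[\L]$ of $K_0({\rm Var}_\C)$ is a polynomial ring, as the Hodge--Deligne polynomial shows, so we treat $\L$ as an indeterminate.

\begin{definition}[\cite{CG}]
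For a linearly independent subset $I\subset E$ put $e_I=\sum_{e\in I}e$. For $1\le k\le d$, the {\em logarithmic jacobian ideal} $\J_k\subset\C[\Lambda]$ is generated by the monomials $X^{e_I}$ with $I$ independent and $|I|=k$. Its {\em Newton polyhedron} is the convex hull of the corresponding sets $e_I+\s^\vee$.
\end{definition}

\begin{Not}
The support function of this polyhedron is
\[
\ord_{\J_k}(\nu)=\min\{\pr\nu{e_I}\mid I\text{ independent},\ |I|=k\},\qquad\nu\in\s.
\]
We denote its fan by $\Sigma_k$. With $\ord_{\J_0}=0$, we put for $1\le k\le d$
\[
\f_k=\ord_{\J_k}-\ord_{\J_{k-1}},\qquad
\Psi_k=k\f_k-\ord_{\J_k}=(k-1)\ord_{\J_k}-k\ord_{\J_{k-1}}.
\]
The family $B(\Lambda)$ consists of the pair $(d,1)$ and of one pair $(\Psi_k(\nu_\rho),\f_k(\nu_\rho))$ for each $(k,\rho)$ such that
\[
1\le k\le d,\qquad \rho\in\Sigma_1^{(1)}\cup\dots\cup\Sigma_k^{(1)},\qquad \nu_\rho\in\rel\s\ \text{ if }k<d.
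\]
Let $\mathcal R$ be the set of rays $\rho$ such that, for some $k$, we have $\rho\in\Sigma_k^{(1)}$ and $\f_k(\nu_\rho)=\f_d(\nu_\rho)$. We put
\[
D_\Lambda=(1-\L^dT)\prod_{\rho\in\mathcal R}\big(1-\L^{\Psi_d(\nu_\rho)}T^{\f_d(\nu_\rho)}\big).
\]
\end{Not}

The first assertion below is \cite[Theorem 4.9]{CG}, and the corollary is \cite[Corollary 4.10]{CG}.

\begin{The}\label{thm}
There is a polynomial $Q_\Lambda\in\Z[\L,T]$, depending only on the lattice $M$ and on the Newton polyhedra of $\J_1,\dots,\J_d$, such that
\[
P(\Lambda)=Q_\Lambda\prod_{(a,b)\in B(\Lambda)}(1-\L^aT^b)^{-1}.
\]
Moreover, $D_\Lambda P(\Lambda)$ already belongs to $\Z[\L,T]$.
\end{The}

\begin{Cor}\label{cor}
For the zero semigroup $\Lambda\cap\s^\perp$ put $Q=1$ and $B=\{(0,1)\}$. Then
\[
P^{(Z^\Lambda,0)}_{\rm geom}(T)=\sum_{\theta\le\s}Q_{\Lambda\cap\theta^\perp}\prod_{(a,b)\in B(\Lambda\cap\theta^\perp)}(1-\L^aT^b)^{-1}.
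\]
In particular, this series depends only on the lattices $M(\theta,\Lambda)$ and on the Newton polyhedra of the logarithmic jacobian ideals of the orbit closures.
\end{Cor}

\section{The convex function attached to the ideals $\J_k$}\label{convex}

For each independent subset $I\subset E$, including the empty one, consider the linear form
\[
\lambda_I(\nu,s)=|I|\,s-\pr\nu{e_I}=\sum_{e\in I}\big(s-\pr\nu e\big).
\]
On the cone $\s\times\R_{\ge0}$, with the lattice $\hat N=N\times\Z$, we define
\[
w(\nu,s)=\max_I\lambda_I(\nu,s)=\max_{0\le k\le d}\big(ks-\ord_{\J_k}(\nu)\big).
\]
Let $\hat\Sigma$ be the fan of $w$. We call the set $I$ {\em active} at a point when $\lambda_I$ is. As in \cite{CG}, we put
\[
\ell^s_\nu={\rm span}_\R\{e\in E\mid\pr\nu e\le s\}.
\]

Given $\nu\in\s$, list $E$ so that the values $\pr\nu e$ do not decrease, and delete each vector lying in the span of its predecessors. We call the resulting basis $g_1,\dots,g_d$ of $M_\R$ a {\em greedy basis} for $\nu$. The next lemma is the greedy algorithm for matroids \cite{Edm}; compare \cite[Lemma 5.1]{CG}.

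\begin{Lem}\label{greedy}
We have $\f_k(\nu)=\pr\nu{g_k}$ for $1\le k\le d$. The vectors $g_k$ with $\f_k(\nu)\le s$ form a basis of $\ell^s_\nu$ which is active at $(\nu,s)$, and
\begin{equation}\label{w}
w(\nu,s)=\sum_{k=1}^d\max\big(s-\f_k(\nu),0\big).
\end{equation}
\end{Lem}

\begin{proof}
Each initial segment of the list has the same span as the $g_j$ which it contains. This gives the basis of $\ell_\nu^s$. It also shows that the generators of value less than $\pr\nu{g_j}$ span a space of dimension less than $j$. So the $j$-th smallest value of $\nu$ on an independent set, counted with repetitions, is at least $\pr\nu{g_j}$. Hence $\ord_{\J_k}(\nu)=\pr\nu{g_1+\dots+g_k}$, and
\[
ks-\ord_{\J_k}(\nu)=\sum_{j\le k}\big(s-\pr\nu{g_j}\big).
\]
The terms do not increase with $j$, so the maximum over $k$ is obtained by taking all the non-negative ones.
\end{proof}

In particular $0\le\f_1\le\dots\le\f_d$ and $\Psi_k\ge0$ on $\s$, and $\f_d(\nu)>0$ for $\nu\ne0$. Thus the pairs $(a,b)$ in $B(\Lambda)$ satisfy $a\ge0$ and $b>0$.

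\begin{Lem}\label{span}
Let $\t\in\hat\Sigma$. The space $\ell^s_\nu$ is the same for all $(\nu,s)\in\rel\t$; we denote it by $\ell_\t$. If $\rel\t\subset\rel\s\times\R_{\ge0}$, then $\ell_\t$ is determined by $\t$ and the functions $\f_1,\dots,\f_d$.
\end{Lem}

\begin{proof}
An active set contains no $e$ with $\pr\nu e>s$, since removing $e$ would increase $\lambda_I$. By Lemma \ref{greedy} some active set spans $\ell^s_\nu$. So $\ell^s_\nu$ is the span of the union of the active sets, and the first claim follows from (F1).

Now let $\nu\in\rel\s$ and $u\in N_\R$. List $E$ by the values of $\nu$, breaking ties by the values of $u$. The resulting basis is greedy for $\nu+\ep u$ for all small $\ep\ge0$, so
\[
\f_k(\nu+\ep u)=\f_k(\nu)+\ep\pr u{g_k}.
\]
Hence $u$ is orthogonal to $\ell^s_\nu$ if and only if $\f_k(\nu+\ep u)=\f_k(\nu)$ for small $\ep>0$ and all $k$ with $\f_k(\nu)\le s$.
\end{proof}

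\begin{definition}
We denote by $\D$ the set of cones $\t\in\hat\Sigma$ such that $\rel\t\subset\rel\s\times\R_{\ge0}$ and $\s\cap\ell_\t^\perp=0$.
\end{definition}

\begin{Pro}\label{edges}
The primitive vector of an edge of a cone $\t\in\D$ is either $(0,1)$ or $(\nu_\rho,\f_d(\nu_\rho))$ for some $\rho\in\mathcal R$. The value of $w$ at this vector is $d$ in the first case and $\Psi_d(\nu_\rho)$ in the second.
\end{Pro}

\begin{proof}
The values of $w$ follow from (\ref{w}). Let $(\nu,s)$ be the primitive vector of an edge of $\t$.

{\em Step 1: $s>0$.} Take a basis $I$ of $\ell_\t$ which is active on $\rel\t$, hence on $\t$. If $s=0$, then $\pr\nu{e_I}=-w(\nu,0)=0$. So $\nu$ vanishes on $I$ and $\nu\in\s\cap\ell_\t^\perp=0$, which is absurd.

If $\nu=0$ we are done, so assume $\nu\ne0$. The line $\R(\nu,s)$ then contains neither $(0,1)$ nor any vector $(u,0)$ with $u\ne0$. We apply (F2) to the edge.

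{\em Step 2: $s=\f_d(\nu)$.} Let $u$ be orthogonal to $\ell^s_\nu$. It vanishes on every generator on which $\nu$ vanishes, so $\nu\pm\ep u\in\s$ for small $\ep$. All the forms active at $(\nu,s)$ vanish at $(u,0)$, and so $u=0$ by (F2). Thus $\ell^s_\nu=M_\R$, that is, $s\ge\f_d(\nu)$. If $s>\f_d(\nu)$, then $ks-\ord_{\J_k}(\nu)$ increases strictly with $k$, so every active set has $d$ elements. All the active forms then take the value $d$ at $(0,1)$, which contradicts (F2).

{\em Step 3: if $k$ is the least index with $\f_k(\nu)=s$, then $\nu$ spans a ray of $\Sigma_k$.} Otherwise $\nu\in\rel\gamma$ for a cone $\gamma\in\Sigma_k$ of dimension at least two. Take a greedy basis for $\nu$, and choose $0\ne u\in\R\gamma$ with $\pr u{g_k}=0$. A set with $k$ elements which is active at $(\nu,s)$ attains the minimum defining $\ord_{\J_k}(\nu)$. So (F2), applied to $\gamma$, shows that $\nu\pm\ep u\in\s$ for small $\ep$, and that $\pr u{e_I}$ takes the same value $\kappa$ on all the active sets $I$ with $k$ elements.

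Now let $I$ be any active set and put $I_0=\{e\in I\mid\pr\nu e<s\}$. The other elements of $I$ have value $s$, so $I_0$ is active. No generator of value less than $s$ can be added to $I_0$ while keeping it independent, since this would increase $\lambda_{I_0}$. Hence $I_0$ is a basis of the span of these generators, which is the span of $g_1,\dots,g_{k-1}$. It follows that $I_0\cup\{e\}$ is an active set with $k$ elements, both for $e=g_k$ and for each $e\in I\setminus I_0$. The first choice gives $\pr u{e_{I_0}}=\kappa$, and the others then give $\pr ue=0$ for $e\in I\setminus I_0$. Therefore $\lambda_I(u,0)=-\kappa$ for every active $I$, which contradicts (F2) for the edge.

By Steps 2 and 3, $\nu$ spans a ray $\rho\in\mathcal R$, and $(\nu,s)$ is a positive integer multiple of the lattice vector $(\nu_\rho,\f_d(\nu_\rho))$. Being primitive, it is equal to that vector.
\end{proof}

\section{The class of the jets of an orbit}\label{orbit}

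We recover \cite[Theorem 7.1]{CG} directly from (\ref{exp}).

\begin{Pro}\label{class}
Let $\nu\in\rel\s\cap N$, $s\in\Z_{\ge0}$ and $k=\dim\ell^s_\nu$. The set $j_s(H^*_\nu)$ is locally closed and isomorphic to $(\C^*)^k\times\A^{w(\nu,s)}$.
\end{Pro}

\begin{proof}
Put $E_r=\{e\in E\mid\pr\nu e\le r\}$. Let $Y$ be the locally closed set of points $\xi\in(\C[t]/t^{s+1})^E$ such that $\xi_e$ has order $\pr\nu e$ for $e\in E_s$ and is zero for $e\notin E_s$. For $e\in E_s$ write
\[
\xi_e=t^{\pr\nu e}\,c_e\,\exp\Big(\sum_{j=1}^{s-\pr\nu e}u_{j,e}\,t^j\Big)\bmod t^{s+1}.
\]
The truncated exponential and logarithm are mutually inverse polynomial maps. So the $c_e$ and $u_{j,e}$ define an isomorphism
\[
Y\cong(\C^*)^{E_s}\times\prod_{j=1}^s\C^{E_{s-j}}.
\]
The jet of the arc (\ref{exp}) has coordinates $c_e=c(e)$ and $u_{j,e}=\pr{u_j}e$. Since $c,u_1,u_2,\dots$ vary independently, $j_s(H^*_\nu)$ is a product. Its first factor is the image of a homomorphism of tori, and is a closed subtorus of dimension $k$. The other factors are linear subspaces of dimensions $\dim\ell_\nu^{s-j}$. By Lemma \ref{greedy},
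\[
\sum_{j=1}^s\dim\ell^{s-j}_\nu=\sum_{j=1}^s\#\{i\mid\f_i(\nu)\le s-j\}=w(\nu,s).\qedhere
\]
\end{proof}

\section{A formula for the series $P(\Lambda)$}\label{series}

We first decide when two orbits have the same jets; compare \cite[Proposition 8.3]{CG}.

\begin{Lem}\label{same}
Let $\nu,\nu'\in\rel\s\cap N$ and $s\in\Z_{\ge0}$. The sets $j_s(H^*_\nu)$ and $j_s(H^*_{\nu'})$ are equal if
\begin{equation}\label{trunc}
\min(\pr\nu e,s+1)=\min(\pr{\nu'}e,s+1)\quad\text{for all }e\in E,
\end{equation}
and are disjoint otherwise. Condition {\rm(\ref{trunc})} holds if and only if $(\nu,s)$ and $(\nu',s)$ lie in the relative interior of the same cone $\t\in\hat\Sigma$ and $\nu=\nu'$ on $\ell_\t$.
\end{Lem}

\begin{proof}
The numbers in (\ref{trunc}) can be read from the orders of the coordinates of a jet. If they agree, the arcs (\ref{exp}) for $\nu$ and $\nu'$ with the same $c$ and $u_j$ have the same $s$-jet. This proves the first assertion.

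The active sets at $(\nu,s)$ are those which maximize $\lambda_I$ among the independent sets of generators of value at most $s$. Under (\ref{trunc}), these generators and their values are the same for $\nu$ and $\nu'$. So the two points lie in the same $\rel\t$ by (F1), and $\nu=\nu'$ on $\ell_\t$. Conversely, these two properties imply (\ref{trunc}): the values agree if $e\in\ell_\t$, and both exceed $s$ if $e\notin\ell_\t$.
\end{proof}

\begin{Not}\label{proj}
For $\t\in\D$ put $k_\t=\dim\ell_\t$ and
\[
\pi_\t(\nu,s)=(\nu|_{\ell_\t},s),\qquad S_\t=\pi_\t(\rel\t\cap\hat N).
\]
On $\t$ we have $w=\lambda_I$ for a basis $I$ of $\ell_\t$, and $\lambda_I$ factors through $\pi_\t$. Hence $\pi_\t(\nu,s)\mapsto\L^{\lambda_I(\nu,s)}T^s$ defines a homomorphism $\mu_\t$ from the lattice $\pi_\t(\hat N)$ to the group of Laurent monomials in $\L$ and $T$. It satisfies
\[
\mu_\t(\pi_\t(\nu,s))=\L^{w(\nu,s)}T^s\quad\text{for }(\nu,s)\in\t\cap\hat N.
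\]
\end{Not}

\begin{Pro}\label{formula}
The sets $W_s(\Lambda)$ are constructible, and
\[
P(\Lambda)=\sum_{\t\in\D}(\L-1)^{k_\t}F_\t,\qquad\text{where } F_\t=\sum_{p\in S_\t}\mu_\t(p).
\]
\end{Pro}

\begin{proof}
Every $\xi\in j_s(H^*_\nu)$ has $\theta_\xi=\s\cap(\ell_\nu^s)^\perp$. By Lemma \ref{faces}, $W_s(\Lambda)$ is therefore the union of the sets $j_s(H^*_\nu)$ with $(\nu,s)\in\rel\t$ for some $\t\in\D$. By Lemma \ref{same}, the distinct sets among these are disjoint and finite in number. They correspond bijectively to the pairs $(\t,p)$, where $\t\in\D$ and $p\in S_\t$ has last coordinate $s$. Proposition \ref{class} gives their classes.
\end{proof}

\section{Proofs of the theorem and of its corollary}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\t\in\D$ and let $v_1,\dots,v_m$ be the primitive vectors of its edges. Since $\rel\t=\sum_i\R_{>0}v_i$, we have
\[
\rel\t\cap\hat N=G+\sum_i\Z_{\ge0}v_i,\qquad\text{where } G=\hat N\cap\sum_i(0,1]\,v_i\text{ is finite}.
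\]
Thus $S_\t=\pi_\t(G)+\sum_i\Z_{\ge0}\pi_\t(v_i)$. By Lemma \ref{dickson} below, $F_\t$ is a finite sum of geometric series
\begin{equation}\label{frac}
\mu_\t(p)\prod_{i\in J}\big(1-\mu_\t(\pi_\t(v_i))\big)^{-1},
\end{equation}
where $p\in S_\t$, $J\subset\{1,\dots,m\}$, and the $\pi_\t(v_i)$, $i\in J$, are linearly independent. The monomial $\mu_\t(p)$ has non-negative exponents. By Proposition \ref{edges}, each binomial in (\ref{frac}) is the factor $1-\L^dT$ of $D_\Lambda$ or the factor indexed by a ray $\rho\in\mathcal R$, and different edges give different indices. So $D_\Lambda F_\t\in\Z[\L,T]$, and $D_\Lambda P(\Lambda)\in\Z[\L,T]$ by Proposition \ref{formula}.

The product $D_\Lambda$ is the part of the product over $B(\Lambda)$ given by $(d,1)$ and by the indices $(d,\rho)$ with $\rho\in\mathcal R$. Hence
\[
Q_\Lambda:=P(\Lambda)\prod_{(a,b)\in B(\Lambda)}(1-\L^aT^b)\in\Z[\L,T].
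\]

Finally, the Newton polyhedra determine their recession cone $\s^\vee$ and the functions $\ord_{\J_k}$. Together with $M$, they therefore determine $B(\Lambda)$, $w$ and $\hat\Sigma$. By Lemma \ref{span} they also determine $\D$ and the spaces $\ell_\t$ for $\t\in\D$. So they determine every term in Proposition \ref{formula}, and hence $Q_\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{faces}, the sets $W_s(\Lambda\cap\theta^\perp)$ for $\theta\le\s$ form a partition of $j_s(H_\Lambda)$. Hence $P^{(Z^\Lambda,0)}_{\rm geom}(T)=\sum_\theta P(\Lambda\cap\theta^\perp)$. For $\theta=\s$ the set is a point and the term is $(1-T)^{-1}$. For the other faces, apply Theorem \ref{thm} to $\Lambda\cap\theta^\perp\subset M(\theta,\Lambda)$.
\end{proof}

\section{A decomposition lemma for generating functions}\label{app}

The following lemma is known from the theory of semilinear sets (see \cite{ES,Lat}). We prove it by the method of \cite{Kho,NR}. We use Dickson's lemma: a subset of $\Z_{\ge0}^m$ has finitely many minimal elements for the coordinatewise order.

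\begin{Lem}\label{dickson}
Let $p_1,\dots,p_r,y_1,\dots,y_m$ be elements of a lattice. The set
\[
S=\{p_1,\dots,p_r\}+\sum_{i=1}^m\Z_{\ge0}\,y_i
\]
is a finite disjoint union of sets $p+\sum_{i\in J}\Z_{\ge0}\,y_i$, where $p\in S$ and the vectors $y_i$, $i\in J$, are linearly independent.
\end{Lem}

\begin{proof}
Order $\{1,\dots,r\}\times\Z^m_{\ge0}$ lexicographically, and map it onto $S$ by $(j,\alpha)\mapsto p_j+\sum\alpha_iy_i$. Call a pair {\em redundant} if a smaller pair has the same image. The order is a well-order, so the non-redundant pairs map bijectively onto $S$.

If $(j,\alpha)$ is redundant, so is $(j,\alpha+\beta)$ for every $\beta\in\Z^m_{\ge0}$. By Dickson's lemma there is an integer $K$ which, for every $j$, bounds the coordinates of the coordinatewise minimal $\alpha$ with $(j,\alpha)$ redundant. Whether $(j,\alpha)$ is redundant then depends only on $j$ and on the numbers $\min(\alpha_i,K)$. So the non-redundant pairs form a finite disjoint union of sets
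\[
\{j\}\times(\beta+\Z_{\ge0}^J),\qquad\text{with }\beta\in\{0,\dots,K\}^m\text{ and }J=\{i\mid\beta_i=K\}.
\]
The map is injective on each of these sets, which forces the $y_i$, $i\in J$, to be linearly independent. The images of these sets give the decomposition.
\end{proof}

\section{Repeated factors, and an example}\label{example}

Let $B_0(\Lambda)$ be the set of distinct pairs occurring in $B(\Lambda)$, and put
\[
\Delta_\Lambda=\prod_{(a,b)\in B_0(\Lambda)}(1-\L^aT^b).
\]

\begin{Pro}\label{mult}
We have $\Delta_\Lambda^{\max(1,d-1)}P(\Lambda)\in\Z[\L,T]$. In particular, if $d\le2$, Theorem \ref{thm} also holds with $B_0(\Lambda)$ in place of $B(\Lambda)$.
\end{Pro}

\begin{proof}
If $d=1$, the two members of $B(\Lambda)$ are distinct. Let $d\ge2$, and let $q$ be an irreducible factor of one of the binomials $1-\L^aT^b$ of $D_\Lambda$. Since $\Z[\L,T]$ is factorial, it is enough to bound the order of the pole of $P(\Lambda)$ along $q$ by $d-1$. A binomial $1-\L^{a'}T^{b'}$ with $a'\ge0$ and $b'>0$ is square-free, and $q$ can divide it only if $ba'=ab'$.

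Suppose that $\t\in\D$ has $k_\t<d$, and take $I$ as in Notation \ref{proj}. We have $\ell_\t\neq0$, so $e_I\ne0$. The equation $b\lambda_I=as$ therefore defines a hyperplane of $\pi_\t(\hat N)\otimes\R$, of dimension $k_\t$. By linear independence, $q$ divides at most $k_\t\le d-1$ of the binomials in (\ref{frac}).

The relative interiors of the cones of $\D$ with $k_\t=d$ partition the region $\nu\in\rel\s$, $s\ge\f_d(\nu)$, and for these cones $\pi_\t$ is injective. Hence
\[
\sum_{k_\t=d}F_\t=(1-\L^dT)^{-1}\sum_{\nu\in\rel\s\cap N}\L^{\Psi_d(\nu)}T^{\f_d(\nu)}.
\]
Cut $\s$ by the hyperplanes $(e-e')^\perp$, for $e\ne e'$ in $E$, and refine the result to a simplicial fan. The points of a maximal cone have a common greedy basis. On this cone $\Psi_d$ and $\f_d$ are the independent linear forms $dg_d-\sum_jg_j$ and $g_d$. So at most $d-1$ of its edges satisfy $b\Psi_d=a\f_d$. None does if $a=db$, because $\Psi_d\le(d-1)\f_d$. Summing the geometric series over the relative interiors of the cones gives the required bound.
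\end{proof}

For $d=3$ the exponent cannot be lowered.

\begin{Exam}\label{ex}
Let $\Lambda\subset\Z^3$ be generated by the standard basis $e_1,e_2,e_3$ and by $e_4=3e_1+3e_2-e_3$. Then $Z^\Lambda$ is the hypersurface $x_3x_4=x_1^3x_2^3$. We show that $\Delta_\Lambda P(\Lambda)$ is not a polynomial.

In the coordinates $\nu_i=\pr\nu{e_i}$ we have
\[
N=\{\nu\in\Z^4\mid\nu_3+\nu_4=3(\nu_1+\nu_2)\},
\]
and $\s$ is defined by $\nu_i\ge0$. Any three generators are independent, so $\f_k(\nu)$ is the $k$-th smallest coordinate of $\nu$. Each $\Sigma_k$ is therefore refined by the subdivision of $\s$ by the hyperplanes $\nu_i=\nu_j$. The rays of this subdivision can be read in the section $\nu_1+\nu_2=1$, which is the rectangle $0\le\nu_1\le1$, $0\le\nu_3\le3$. Up to the symmetries $\nu_1\leftrightarrow\nu_2$ and $\nu_3\leftrightarrow\nu_4$ they are the following.
\[
\begin{array}{|c|c|c|}
\hline
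\nu_\rho&(\f_1,\f_2,\f_3)&(\Psi_3,\f_3)\\
\hline
(0,1,0,3)&(0,0,1)&(2,1)\\
(0,1,1,2)&(0,1,1)&(1,1)\\
(0,2,3,3)&(0,2,3)&(4,3)\\
(1,1,0,6)&(0,1,1)&(1,1)\\
(1,1,1,5)&(1,1,1)&(0,1)\\
(1,1,3,3)&(1,1,3)&(4,3)\\
\hline
\end{array}
\]
Only the last two lie in $\rel\s$. Hence every pair $(a,b)\in B_0(\Lambda)$ other than $(4,3)$ has $b=1$. So $\Delta_\Lambda|_{\L=1}$ has at most a simple zero at a primitive cube root of unity $\omega$.

The space $\ell_\t$ of a cone $\t\in\D$ lies in no proper subspace $\theta^\perp$ with $\theta\le\s$. Thus $k_\t\ge2$, and if $k_\t=2$ then $\ell_\t$ is spanned by $e_1,e_2$ or by $e_3,e_4$. The second case would require $\nu_3,\nu_4\le s<\nu_1,\nu_2$, which is impossible. The points of the sets $S_\t$ with $k_\t=2$ are therefore the integer triples $(\nu_1,\nu_2,s)$ with $1\le\nu_1,\nu_2\le s$ which admit integers $\nu_3,\nu_4\ge s+1$ of sum $3(\nu_1+\nu_2)$. This means $3(\nu_1+\nu_2)\ge2s+2$. By Lemma \ref{same}, each triple occurs for only one $\t$. For fixed $s$ their number is
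\[
c_s=s^2-\binom{\lfloor(2s+1)/3\rfloor}{2}.
\]
By Proposition \ref{formula}, $(\L-1)^2$ divides $P(\Lambda)$ in $\Z[\L][[T]]$, and
\[
\frac{P(\Lambda)}{(\L-1)^2}\bigg|_{\L=1}=\sum_{s\ge0}c_sT^s=\frac{T(1+T)}{(1-T)^3}-\frac{T^3(1+2T+T^3)}{(1-T)(1-T^3)^2}.
\]
This function has a double pole at $\omega$, so $\Delta_\Lambda P(\Lambda)$ is not a polynomial. In $D_\Lambda$ the factor $1-\L^4T^3$ does occur twice, for the rays of $\Sigma_3$ through $(0,2,3,3)$ and $(2,0,3,3)$.
\end{Exam}

\begin{remark}
In Example \ref{ex}, near the point $(1,1,3,3)$ we have
\[
\ord_{\J_1}=\min(\nu_1,\nu_2),\qquad\ord_{\J_2}=\nu_1+\nu_2,\qquad\ord_{\J_3}=\nu_1+\nu_2+\min(\nu_3,\nu_4).
\]
This point spans a ray of the common refinement of $\Sigma_1,\Sigma_2,\Sigma_3$ which is a ray of none of the three fans. So the identification of these two collections of rays, used in \cite[Remarks 9.6]{CG}, can fail in dimension three. Proposition \ref{edges} shows that the rays of the individual fans, which are those appearing in the definition of $B(\Lambda)$, suffice nevertheless.
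\end{remark}

\begin{thebibliography}{99}

\bibitem{CG} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\em Motivic Poincar\'e series, toric singularities and logarithmic Jacobian ideals}, J. Algebraic Geom. {\bf 21} (2012), 495--529. All references and comments concern the version arXiv:1011.3697.

\bibitem{CGqo} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\em Geometric motivic Poincar\'e series of quasi-ordinary singularities}, Math. Proc. Cambridge Philos. Soc. {\bf 149} (2010), 49--74; arXiv:1011.2950.

\bibitem{CGar} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\em Arithmetic motivic Poincar\'e series of toric varieties}, Algebra Number Theory {\bf 7} (2013), 405--430.

\bibitem{CLS} D. A. Cox, J. B. Little and H. K. Schenck, {\em Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DL} J. Denef and F. Loeser, {\em Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. {\bf 135} (1999), 201--232.

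\bibitem{Edm} J. Edmonds, {\em Matroids and the greedy algorithm}, Math. Programming {\bf 1} (1971), 127--136.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, {\em Rational sets in commutative monoids}, J. Algebra {\bf 13} (1969), 173--191.

\bibitem{Ish} S. Ishii, {\em The arc space of a toric variety}, J. Algebra {\bf 278} (2004), 666--683.

\bibitem{Kho} A. G. Khovanskii, {\em Sums of finite sets, orbits of commutative semigroups, and Hilbert functions}, Funct. Anal. Appl. {\bf 29} (1995), 102--112.

\bibitem{Lat} M. Latteux, {\em Sur les ensembles lin\'eaires}, RAIRO Inform. Th\'eor. Appl. {\bf 21} (1987), 33--40.

\bibitem{LR} M. Lejeune-Jalabert and A. J. Reguera, {\em The Denef--Loeser series for toric surface singularities}, Rev. Mat. Iberoamericana {\bf 19} (2003), 581--612.

\bibitem{NR} M. B. Nathanson and I. Z. Ruzsa, {\em Polynomial growth of sumsets in abelian semigroups}, J. Th\'eor. Nombres Bordeaux {\bf 14} (2002), 553--560.

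\bibitem{Nic} J. Nicaise, {\em Motivic generating series for toric surface singularities}, Math. Proc. Cambridge Philos. Soc. {\bf 138} (2005), 383--400.

\end{thebibliography}

\end{document}
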